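\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calV}{{\cal V}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}

\begin{document}
\title{A Short Proof of the Data Processing Theorem\\
in the Semi--Deterministic Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Merhav's lower bound on the expected distortion
incurred when an individual sequence is sent over a discrete memoryless
channel and reconstructed by a decoder with $s$ states, a modulo--$\ell$
counter and delay $d$. The proof draws one $\ell$--block at random and treats
its index as a message, after which the bound follows from elementary
information inequalities. No empirical entropy has to be estimated. As a
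result, the finite--sample term of the original bound disappears, and the
coefficient of $\log s$ drops from 2 to 1. We also show that the same argument,
applied to shifted blocks, removes the delay from the rate, and that the
remaining term, $(\log s)/\ell$, cannot be reduced in general.
\end{abstract}

\section{Introduction}

The individual--sequence approach to source coding goes back to Ziv
\cite{Ziv78} and to Ziv and Lempel \cite{ZL78}, who replaced statistical
assumptions on the source by a limit on the number of states of the machines
that process it. In \cite[Subsection II.B]{Ziv80}, Ziv applied this approach to
lossy transmission over a discrete memoryless channel (DMC). The model is
{\it semi--deterministic}: the source sequence is fixed and only the channel is
random. Merhav \cite{Merhav14} identified gaps in the proof of Ziv's converse
and derived a refined version, in which the encoder is arbitrary and the decoder
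has $s$ states, a modulo--$\ell$ counter and delay $d$. His main result,
\cite[Theorem 1]{Merhav14}, bounds the expected distortion from below by the
empirical distortion--rate function of the source, evaluated at the channel
capacity plus redundancy terms. One of these terms decays like $1/\sqrt{n}$ in
the sequence length $n$, with a coefficient that is exponential in $\ell$.
A later extension to decoder side information \cite[Theorem 2]{Merhav22} reduces
the coefficient of $\log s$ from 2 to 1. It assumes a finite--state encoder,
charges the delay as a distortion loss proportional to $d/\ell$, and retains
a $1/\sqrt{n}$ term.

The starting point of this paper is that most of the work in the proof of
\cite[Theorem 1]{Merhav14} can be avoided. That proof forms the empirical joint
distribution of the blocks for each realization of the noise, computes
information measures, and then takes expectations. The empirical channel
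is not the true one, and so the bias of an empirical conditional entropy must be
estimated. But to bound a distortion--rate function, it is enough to exhibit one
feasible test channel. We obtain one by drawing a block at random. The blocks of
the channel input then form an ordinary codebook, whose message is the block
index and whose channel is exactly the given DMC. This proves the theorem in a
few lines and in a stronger form. Shifting the blocks by the delay gives a second
bound, whose rate does not involve $d$ and is the best possible.

The ingredients have precedents. The random index is the usual time--sharing
variable of converse proofs \cite{CT06}. Using it amounts to averaging the
empirical distribution over the noise before any information measure is
computed, a device that appears in Merhav's work on almost lossless transmission
over the wiretap channel \cite[Section 2.1]{Merhav21}. A rate penalty of order
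$(\log s)/\ell$ for the state appears in \cite{MZ06}, and our way of paying it
only once is that of \cite{Merhav22} and of \cite[Theorem 3.2]{Merhav26}, where
the channel is deterministic. The shift of the blocks is a precise form of the
relabeling of the decoder output in \cite{Ziv80}, as described in
\cite[Appendix]{Merhav14}. Our contribution is the resulting proof, and the
non--asymptotic bounds that it gives for arbitrary encoders, which we have not
found in the literature. No result of these papers is used in the proofs.

The paper is organized as follows. Section 2 describes the model and recalls the
theorem of \cite{Merhav14}. Section 3 contains the new proof. Section 4 removes
the delay term and shows that the resulting rate is tight. The Appendix compares
the new proof with the original one.

\section{Notation Conventions and Problem Formulation}

Capital letters denote random variables, and $y_i^j$ stands for
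$(y_i,\ldots,y_j)$, with $y^j=y_1^j$. Logarithms are to the base 2. The
source, channel input, channel output and reconstruction alphabets,
$\calU$, $\calX$, $\calY$ and $\calV$, have finite sizes $J$, $K$, $L$ and
$M$, respectively.

An individual sequence $u_1,u_2,\ldots$ is mapped by an arbitrary encoder to a
channel input sequence $x_1,x_2,\ldots$. The channel is a DMC with transition
probabilities $P(y|x)$ and capacity $C$. Thus the outputs $Y_t$ are independent,
and $Y_t$ has distribution $P(\cdot|x_t)$. The decoder has a state $Z_t$, which
ranges over a set of size $s$, and it obeys
\begin{align}
V_{t-d}&=f_{t\bmod\ell}(Z_t,Y_t), && t=d+1,d+2,\ldots \label{out}\\
Z_{t+1}&=g_{t\bmod\ell}(Z_t,Y_t), && t=1,2,\ldots \label{next}
\end{align}
A decoder without a counter is the special case where $f$ and $g$ do not depend
on $t$. As in \cite{Merhav14}, we assume that $\ell$ divides $n$, and that the
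last $d$ symbols of $V^n$, which have not been emitted by time $n$, are
arbitrary. We allow them to be any $\calV$--valued random variables.

For $i=0,1,\ldots,n/\ell-1$, define the blocks
$$\bu_i=u_{i\ell+1}^{i\ell+\ell},\qquad
\bY_i=Y_{i\ell+1}^{i\ell+\ell},\qquad
\bV_i=V_{i\ell+1}^{i\ell+\ell},$$
and let $\hat{P}_{U^\ell}$ be the empirical distribution of
$\bu_0,\ldots,\bu_{n/\ell-1}$. A distortion measure
$\rho:\calU\times\calV\to\mathbb{R}$ is extended to blocks by summation.
The empirical distortion--rate function of order $\ell$ is
\begin{equation}
\label{drf}
\hat{D}_{U^\ell}(R)=\min\left\{\frac{1}{\ell}\bE\rho(U^\ell,\tilde{V}^\ell):~
U^\ell\sim\hat{P}_{U^\ell},~I(U^\ell;\tilde{V}^\ell)\le\ell R\right\},
\end{equation}
where the minimum is over all test channels from $\calU^\ell$ to $\calV^\ell$.
This function is non--increasing in $R$.

In this notation, Theorem 1 of \cite{Merhav14} states that
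\begin{equation}
\label{old}
\frac{1}{n}\sum_{t=1}^n\bE\rho(u_t,V_t)\ge
\hat{D}_{U^\ell}\left(C+\frac{2\log s+d\log M}{\ell}+\delta_1(\ell,n)\right),
\end{equation}
where
$$\delta_1(\ell,n)=\frac{(JK)^\ell\log L}{\sqrt{n}}+
\frac{(JKL)^\ell\log e}{2n}+o\left(\frac{1}{\sqrt{n}}\right).$$

\section{The Distortion Bound and Its Proof}

Our main result is the following form of (\ref{old}).

\begin{theorem}
In the setting of Section 2, for every $u^n$, every encoder, and every decoder
with $s$ states, a modulo--$\ell$ counter and delay $d$,
\begin{equation}
\label{new}
\frac{1}{n}\sum_{t=1}^n\bE\rho(u_t,V_t)\ge
\hat{D}_{U^\ell}\left(C+\frac{\log s+d\log M}{\ell}\right).
\end{equation}
\end{theorem}

Since $\hat{D}_{U^\ell}(\cdot)$ is non--increasing, (\ref{new}) implies
(\ref{old}) with any non--negative number in place of $\delta_1(\ell,n)$. In
particular, (\ref{old}) holds for every multiple $n$ of $\ell$, with the
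$o(1/\sqrt{n})$ term equal to zero. The Lempel--Ziv bound of
\cite[Theorem 2]{Merhav14} inherits the improvement, because it is obtained from
(\ref{old}) by an estimate that concerns the source alone.

\vspace{0.3cm}
\noindent
{\it Proof of Theorem 1.}
Let $S_i$ consist of the state $Z_{i\ell+1}$ and the last $\min\{d,\ell\}$
symbols of $\bV_i$, so that $S_i$ ranges over a fixed set of size at most
$sM^d$. The other symbols of $\bV_i$ are emitted while the decoder, starting from
$Z_{i\ell+1}$, reads $\bY_i$, and the counter runs through the same values in
every block. Hence $\bV_i=F(\bY_i,S_i)$ for a function $F$ that does not depend
on $i$.

Let $B$ be uniform on $\{0,1,\ldots,n/\ell-1\}$ and independent of everything
else. Given $B$, the vector $\bY_B$ is the response of the DMC to a fixed input
word, and so
\begin{equation}
\label{cap}
I(B;\bY_B)\le\sum_{j=1}^\ell
\left[H(Y_{B\ell+j})-H(Y_{B\ell+j}|x_{B\ell+j})\right]\le\ell C.
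\end{equation}
Since $\bu_B$ is a function of $B$, and $\bV_B$ is a function of $(\bY_B,S_B)$,
\begin{equation}
\label{chain}
I(\bu_B;\bV_B)\le I(B;\bY_B,S_B)\le I(B;\bY_B)+H(S_B)\le\ell C+\log s+d\log M.
\end{equation}
Now $\bu_B\sim\hat{P}_{U^\ell}$, so the pair $(\bu_B,\bV_B)$ is feasible in
(\ref{drf}) for $R=C+(\log s+d\log M)/\ell$. Its distortion,
$\frac{1}{\ell}\bE\rho(\bu_B,\bV_B)$, is exactly
$\frac{1}{n}\sum_{t=1}^n\bE\rho(u_t,V_t)$, and (\ref{new}) follows. $\Box$

\vspace{0.3cm}
An input cost constraint, $\frac{1}{n}\sum_{t=1}^n\phi(x_t)\le\Gamma$, affects
only the last step of (\ref{cap}). Let $C(\cdot)$ be the capacity--cost
function, which is concave and non--decreasing. The $j$--th term of the sum is at
most $C(\bE\phi(x_{B\ell+j}))$, so the sum is at most $\ell C(\Gamma)$.
Theorem 1 therefore holds with $C(\Gamma)$ in place of $C$.

\section{Distortion Bounds Without the Delay Term}

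The term $d\log M$ arose because $\bV_i$ was paired with $\bY_i$, although the
decoder produces $\bV_i$ from a window that lies $d$ time units later. Pairing
it with that window gives the next result. Let
$\rho_0=\max_{u,v,v'}|\rho(u,v)-\rho(u,v')|$.

\begin{theorem}
In the setting of Section 2, suppose that the transmission continues until time
$n+d$, so that all of $V^n$ is given by (\ref{out}). Then, for every $u^n$, every
encoder, and every decoder with $s$ states, a modulo--$\ell$ counter and delay
$d$,
\begin{equation}
\label{nodelay}
\frac{1}{n}\sum_{t=1}^n\bE\rho(u_t,V_t)\ge
\hat{D}_{U^\ell}\left(C+\frac{\log s}{\ell}\right).
\end{equation}
If the last $d$ symbols of $V^n$ are arbitrary instead, then (\ref{nodelay})
holds with $\rho_0d/n$ subtracted from its right--hand side.
\end{theorem}

The delay thus contributes only an end effect of order $d/n$, rather than a term
of order $d/\ell$. In particular, Theorem 2 can be informative when $d\ge\ell$,
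where (\ref{old}) and (\ref{new}) are trivial. This does not mean that delay is
useless to a causal encoder. The bound covers encoders that see the whole source
sequence in advance, and such encoders need no delay in order to look ahead.

\vspace{0.3cm}
\noindent
{\it Proof of Theorem 2.}
Put $\bY_i'=Y_{i\ell+d+1}^{i\ell+d+\ell}$ and $S_i'=Z_{i\ell+d+1}$. By
(\ref{out}) and (\ref{next}), all of $\bV_i$ is emitted while the decoder,
starting from $S_i'$, reads $\bY_i'$. The counter values,
$d+1,\ldots,d+\ell$ modulo $\ell$, do not depend on $i$, so
$\bV_i=F'(\bY_i',S_i')$ for a fixed function $F'$. Inequality (\ref{cap}) holds
for $\bY_B'$, with all time indices increased by $d$, and $H(S_B')\le\log s$.
Hence (\ref{chain}) becomes $I(\bu_B;\bV_B)\le\ell C+\log s$, and
(\ref{nodelay}) follows from (\ref{drf}) as before.

For the second assertion, append $d$ arbitrary input symbols to $x^n$ and let the
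decoder run until time $n+d$. The resulting reconstruction satisfies
(\ref{nodelay}). It differs from the given one in at most $d$ positions, so
the two normalized distortions differ by at most $\rho_0d/n$. $\Box$

\vspace{0.3cm}
Finally, we show that for every $s$, $\ell$ and $d$, the rate in
(\ref{nodelay}) cannot be lowered in general. Take a noiseless $K$--ary channel,
for which $C=\log K$, and let $\calU=\calV=\calX\times\mathbb{Z}_s$, with the
Hamming distortion measure. Enumerate the words of $\calX^\ell$ as
$a_0,\ldots,a_{K^\ell-1}$, let $n=s\ell K^\ell$, and set
$$u_{i\ell+j}=\left(a_{\lfloor i/s\rfloor}(j),~i\bmod s\right),
\qquad 0\le i<sK^\ell,\quad 1\le j\le\ell,$$
where $a_k(j)$ is the $j$--th letter of $a_k$. The encoder sends the first
component of $u_t$ at time $t+d$. The decoder outputs $V_{t-d}=(Y_t,Z_t)$, and
increments its state modulo $s$ whenever $t\equiv d\pmod\ell$. Its initial state
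is chosen so that $Z_{d+1}=0$. Then $V^n=u^n$, and the distortion is zero. On the
other hand, $\hat{P}_{U^\ell}$ is uniform on $sK^\ell$ words, so a test channel
with zero distortion has mutual information $\ell C+\log s$. Consequently,
$\hat{D}_{U^\ell}(R)>0$ for every $R<C+(\log s)/\ell$, and (\ref{nodelay}) would
be false at any such rate.

\section*{Appendix}

{\it A Comparison With the Proof of Theorem 1 in \cite{Merhav14}.}

\vspace{0.2cm}
\noindent
Let $\hat{I}(U^\ell;V^\ell)$ be the mutual information of the empirical joint
distribution of the pairs $(\bu_i,\bV_i)$. It is a random variable, and the proof
in \cite{Merhav14} bounds its expectation. That proof has four steps:
\begin{enumerate}
\item An empirical mutual information, conditioned on the state, is bounded from
above and from below by two chains of inequalities, each of which costs $\log s$.
\item The expected empirical entropy of the channel output is bounded by
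concavity.
\item The expected empirical conditional entropy of the channel output is
estimated. This uses an asymptotic expansion of the bias of empirical entropy
\cite{CB90}, and a division of the pairs of source and input blocks into frequent
and rare ones.
\item The expectation is moved inside the rate--distortion function by
convexity, and that function is inverted.
\end{enumerate}
In Section 3, the first step is replaced by the single line (\ref{chain}), and
the other three are not needed. The bound (\ref{cap}) is common to both proofs.

The saving comes from bounding a smaller quantity. The distribution of
$(\bu_B,\bV_B)$ is the expectation of the empirical joint distribution, whose
source marginal is not random. Since mutual information is convex in the channel,
$$I(\bu_B;\bV_B)\le\bE\hat{I}(U^\ell;V^\ell).$$
The gap can be large. Let all alphabets be binary, let $P(y|x)=1/2$ for all $x$
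and $y$, and take $s=d=1$ and $V_t=Y_{t+1}$. Let $u^n$ list every binary word of
length $\ell$ exactly once. The blocks $\bV_i$ are independent and uniform, so
$I(\bu_B;\bV_B)=0$. Under the empirical distribution, however, the source block
determines the reconstruction block. If $N_i$ is the number of indices $k$ with
$\bV_k=\bV_i$, then $\bE N_i<2$, and by Jensen's inequality,
$$\bE\hat{I}(U^\ell;V^\ell)=\ell-2^{-\ell}\sum_i\bE\log N_i>\ell-1,$$
whereas $\ell C+\log s+d\log M=1$. A finite--sample correction is therefore
unavoidable in a bound on $\bE\hat{I}(U^\ell;V^\ell)$, although the bound on the
distortion needs none.

\end{document}
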